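# Smooth coalgebras without atlases: boundedness and mapping spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the smooth structure of a Hausdorff Fréchet supermanifold is determined by a bornology on its coalgebra of point distributions. The smooth morphisms are exactly the bounded coalgebra maps, and vector topologies cannot play this role. We then determine Batchelor's mapping coalgebra and give it a smooth structure when the source is compact, for arbitrary targets. The method also removes the local addition hypothesis from the construction of ordinary manifolds of mappings.

## 1. Background and results

Jaskólski [J] describes a Fréchet supermanifold by a graded coalgebra together with an atlas. His main theorem says that the resulting category **SC** of smooth coalgebras contains Fréchet manifolds and Berezin–Leites–Kostant (BLK) supermanifolds as full subcategories. The atlas is part of the structure, and morphisms are required to be differentiable in charts. He leaves open the structure theorem for Batchelor's mapping coalgebra [Ba] and the construction of its smooth structure.

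### Previous results

*Linear descriptions of smoothness.* Frölicher and Kriegl [FK, Ch. 5] linearize smooth maps using spaces and coalgebras inside the dual of $C^\infty(M)$. See [Ka] for topological coalgebras of Dirac distributions in finite dimensions, and [Ca] for an embedding of admissible convenient manifolds into $C^\infty$-schemes. These approaches depend on global functions. Other descriptions retain a structure sheaf or functor [EW, Al, Sc].

*Mapping supermanifolds.* Hanisch [Ha] constructs these in Molotkov's functorial setting, for finite-dimensional source and target. Alldridge [Al] gives an existence theorem for inner homs of functored spaces, under assumptions that I have not compared with Theorem 2(d) below.

*Ordinary mapping manifolds.* For compact $K$, the space $C^r(K,N)$ is a manifold if $N$ has a local addition ([AGS], [GN, Theorem 4.2.2]). It suffices that $N$ be a directed union of open sets with local additions [GS]. Local additions exist on smoothly paracompact Banach manifolds [KS]. In the Banach setting, Krikorian [Kr] constructed mapping manifolds without sprays.

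### New results

Coalgebras are real, $\mathbb Z/2$-graded, counital and graded cocommutative. Coalgebra maps are even.

A *convex bornology* on a vector space is a covering family of "bounded" sets, closed under subsets, finite sums, scalar multiples and absolutely convex hulls. The *tensor bornology* on an algebraic tensor product is generated by the sets $B\otimes B'=\{b\otimes b':b\in B,\ b'\in B'\}$, with $B,B'$ bounded.

Let **BC** be the category of coalgebras with a convex bornology for which the comultiplication, counit and parity involution are bounded. Its morphisms are all bounded coalgebra maps. This definition involves no charts, topology or derivatives.

**Theorem 1.** Every smooth coalgebra has a natural convex bornology with the following properties.

- (a) A linear map from a smooth coalgebra to a graded Fréchet space is bounded if and only if it is a superfunction.
- (b) A coalgebra map between smooth coalgebras is bounded if and only if it is smooth.
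- (c) The bornology of the product $M\otimes N$ is the tensor bornology.

Thus **SC** is a full subcategory of **BC**, closed under finite products.

This strengthens the main theorem of [J]: its two full embeddings, and that of **SC** itself, hold without any differentiability condition on morphisms. No regularity, paracompactness or supply of global functions is assumed. Proposition 7 shows that vector topologies cannot replace bornologies here.

**Theorem 2.** Let $A$ be a finite-dimensional supermanifold and $N$ any smooth coalgebra. There is an object $N^A$ of **BC** with the following properties.

- (a) $\mathbf{BC}(T,N^A)\cong\mathbf{SC}(T\otimes A,N)$, naturally in $T\in\mathbf{SC}$.
- (b) As a coalgebra,
$$N^A\cong\bigoplus_{f\in\mathbf{SC}(A,N)}\operatorname{Sym}\Gamma(f^*TN).$$
- (c) If $N$ is finite-dimensional, $N^A$ is Batchelor's mapping coalgebra, taken as the universal pointed cocommutative coalgebra measuring $\mathcal O(N)$ to $\mathcal O(A)$.
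- (d) If $A$ is compact, $N^A$ is a smooth coalgebra, modelled at $f$ on $\Gamma(f^*TN)$.

**Theorem 3.** Let $N$ be a Hausdorff manifold without boundary, modelled on arbitrary Hausdorff locally convex spaces, in Bastiani's calculus.

- (a) If $N$ is smoothly paracompact, it has a local addition.
- (b) In general, every compact subset of $N$ has an open neighbourhood with a local addition.
- (c) For every compact manifold $K$, possibly with boundary or corners, and every $0\le r\le\infty$, the space $C^r(K,N)$ has a canonical smooth manifold structure.

Three ingredients are borrowed. Testing smoothness by bounded difference quotients comes from [FK]. Plots come from diffeology. The rescaling $g(tv)/t$ comes from the classical proof of uniqueness of tubular neighbourhoods.

## 2. Preliminaries

For a pointed coalgebra $C$, let $|C|$ be its set of group-like elements, called points. Let $C_p$ be the irreducible component at $p$, and put $C|_U=\bigoplus_{p\in U}C_p$.

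For a graded Fréchet space $X$, put
$$D_X=\mathbb R[X_0]\otimes\operatorname{Sym}X.$$
It is spanned by the elements $u\cdot a_1\cdots a_k$, with $u\in X_0$ and $a_j\in X$. Define $\pi:D_X\to X$ by $\pi(u)=u$, $\pi(u\cdot a)=a$, and $\pi=0$ in degrees $k\ge2$. Applying [J, Theorem 2.1.2] to each component gives:

> **Cofreeness.** For pointed $C$, the assignment $\Phi\mapsto\pi\Phi$ is a bijection from coalgebra maps $C\to D_Y$ to even linear maps $C\to Y$.

Let $U\subset X_0$ be open. A linear map $f:D_X|_U\to Y$ is a *superfunction* if all the maps
$$f_k(u,a_1,\dots,a_k)=f(u\cdot a_1\cdots a_k),\qquad k\ge0,$$
are jointly continuous and satisfy
$$\frac d{dt}\Big|_{0}f_k(u+tx,a_1,\dots,a_k)=f_{k+1}(u,a_1,\dots,a_k,x)\qquad(x\in X_0).\tag{1}$$
A coalgebra map $\Phi:D_X|_U\to D_Y|_V$ is *smooth* if $\pi\Phi$ is a superfunction. This is [J, Definition 3.2.2].

A *smooth coalgebra* is a pointed coalgebra $M$ with a smooth atlas of such charts and with $|M|$ Hausdorff. We allow the model space to vary between connected components. From now on, "morphism" means smooth morphism. Write $\mathcal O(M,Y)$ for the $Y$-valued superfunctions, and $\mathcal O(M)=\mathcal O(M,\mathbb R)$.

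We use these facts from [J, §§3–4].

- Objects and morphisms can be glued along open sets.
- The tensor product is the categorical product. We also write it as $M\times N$.
- Superfunctions pull back under morphisms and multiply by convolution, with unit $1=\varepsilon$. The same Leibniz formula multiplies scalar and vector-valued superfunctions.
- Restriction to odd arguments identifies $\mathcal O(D_X|_U,Y)$ with the sequences of smooth maps $U\times X_1^k\to Y$ that are alternating multilinear in the last $k$ variables [J, Theorem 3.2.1].

In particular, $\mathbf{SC}(T,D_Y)=\mathcal O(T,Y)_0$ is naturally an $\mathcal O(T)_0$-module. Formulas such as $g(x,tv)$ therefore define morphisms: the variables stand for morphisms from an arbitrary $T$.

We also use that a map on an open subset of a Fréchet space is continuous if it is continuous along all smooth curves [KM, Theorem 4.11].

"Finite-dimensional" includes second countability and a bound on the dimensions of the components. Such objects are BLK supermanifolds and have even partitions of unity. On a chart of dimension $m|n$ over $G$, the $Y$-valued superfunctions form $C^\infty(G,Y)^{2^n}$. A countable atlas thus makes $\mathcal O(P,Y)$ a graded Fréchet space for finite-dimensional $P$.

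**Lemma 4** (compare [Al]). For finite-dimensional $P$, currying gives
$$\mathcal O(T\times P,Y)=\mathcal O(T,\mathcal O(P,Y)).$$

*Proof.* Both sides are sheaves in $T$ and in $P$, so assume that both are charts. After restriction to odd arguments, the assertion is the classical exponential law
$$C^\infty(U\times X_1^k\times G,\,Y^{2^n})=C^\infty\big(U\times X_1^k,\,C^\infty(G,Y^{2^n})\big),$$
valid for open $G\subset\mathbb R^m$ (see [GS]). By (1), the remaining components on both sides are obtained by differentiation. Hence this bijection is currying. ∎

The next lemma substitutes for bump functions, which need not exist.

**Lemma 5.** Let $L\subset K\subset|N|$ be compact, with $L$ contained in a chart domain $V$. There are an open $W\supset K$ and an even $\chi\in\mathcal O(N|_W)$ such that $\chi=1$ near $L$ and the support of $\chi$ in $W$ lies in $V$.

*Proof.* Identify $V$ with an open subset of $X_0$. Choose $G$ open in $K$ with $L\subset G\subset\overline G\subset K\cap V$, and put $R=\overline G\setminus G$.

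The compact set $L-R$ misses $0$. By Hahn–Banach and compactness, there is a continuous linear $\ell:X_0\to\mathbb R^n$ with $\ell(L)\cap\ell(R)=\varnothing$. Choose $h\in C^\infty(\mathbb R^n)$ equal to $1$ near $\ell(L)$ and to $0$ on an open $O\supset\ell(R)$. Then $h\circ\ell$ defines an even superfunction over $V$. It vanishes over $Z=V\cap\ell^{-1}(O)$.

The compact sets $\overline G\setminus Z$ and $K\setminus(G\cup Z)$ are disjoint. Since $|N|$ is Hausdorff, they have disjoint open neighbourhoods $W_1\subset V$ and $W_2$. Put $W=W_1\cup Z\cup W_2$. Define $\chi=h\circ\ell$ over $W_1\cup Z$ and $\chi=0$ over $Z\cup W_2$. The overlap is $Z$, where the definitions agree. ∎

## 3. Smooth equals bounded

### The bornology

For finite-dimensional $P$, call $B\subset P$ *bounded* if every $g\in\mathcal O(P)$ is bounded on $B$. By Banach–Steinhaus, $B$ is then equicontinuous on $\mathcal O(P)$. Thus its elements satisfy a common estimate by finitely many derivatives on a compact set $K$, and $B\subset P|_K$. Multiplication by a bump function shows that $B$ is bounded in $P|_W$ for every open $W\supset K$.

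A *plot* of a smooth coalgebra $N$ is a morphism $\varphi:P\to N$ with $P$ finite-dimensional. Call a subset of $N$ *bounded* if it is contained in $\varphi(B)$ for some plot $\varphi$ and some bounded $B\subset P$.

This agrees with the first definition in finite dimensions, and all morphisms are bounded. Taking disjoint unions of plots shows that sums of bounded sets are bounded. Closure under multiples and absolutely convex hulls is immediate. Lemma 6 will show that bounded sets cover $N$.

Pushing forward the compact set above gives:

> **(S)** For every bounded $B\subset N$ there is a compact $K\subset|N|$ such that $B\subset N|_K$ and $B$ is bounded in $N|_W$ for every open $W\supset K$.

**Lemma 6.** On an open interval $I$, let $u$ be a smooth curve in $U$, and let each of $a_1,\dots,a_k$ be a smooth curve in $X_0$ or $X_1$. Put $\gamma(t)=u(t)\cdot a_1(t)\cdots a_k(t)$. For each $t\in I$ there are $\gamma'\in D_X|_U$ and $\delta>0$ such that
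$$\{\gamma(t),\gamma'\}\cup\{h^{-2}(\gamma(t+h)-\gamma(t)-h\gamma'):0<|h|\le\delta\}$$
is bounded. If $u$ has constant velocity $x$ and the $a_j$ are constant, one can take $\gamma'=u(t)\cdot a_1\cdots a_kx$.

*Proof.* Take a graded space with basis $e_0,\dots,e_k$, where $e_0$ is even and $e_j$ has the parity of $a_j$. Write its even points as $(t,s)$. By cofreeness, define $\varphi$ by
$$\pi\varphi((t,s)\cdot e_0^n)=u^{(n)}(t)+\sum_{j\ge1,\ e_j\text{ even}}s_ja_j^{(n)}(t),\qquad 
\pi\varphi((t,s)\cdot e_0^ne_j)=a_j^{(n)}(t)\quad(j\ge1),$$
and by zero on monomials of degree at least two in $e_1,\dots,e_k$. These formulas satisfy (1). So $\varphi$ is a plot of $D_X|_U$ on a neighbourhood of $I\times\{0\}$.

Put $e(t)=(t,0)\cdot e_1\cdots e_k$. By cofreeness, the restriction of $\varphi$ to $(t,0)\cdot\operatorname{Sym}\langle e_1,\dots,e_k\rangle$ is induced by $e_j\mapsto a_j(t)$. Hence $\varphi(e(t))=\gamma(t)$.

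Set $\gamma'=\varphi(e(t)e_0)$. Taylor's theorem, applied to each scalar superfunction, shows that the elements $h^{-2}(e(t+h)-e(t)-he(t)e_0)$ form a bounded set for small $h$. Apply $\varphi$. In the last case of the lemma, the same cofreeness argument includes $e_0\mapsto x$. ∎

### Proof of Theorem 1(a)

Let $f$ be a superfunction and $\varphi$ a plot. For every continuous functional $\lambda$ on $Y$, the map $\lambda f\varphi$ is a scalar superfunction. Hence $f$ takes bounded sets to weakly bounded sets, which are bounded.

Conversely, let $f$ be bounded, and restrict it to a chart. Lemma 6 gives
$$f(\gamma(t+h))=f(\gamma(t))+hf(\gamma')+O(h^2).$$
Thus each homogeneous component of $f_k$ is continuous along smooth curves, so $f_k$ is continuous. The last assertion of Lemma 6 gives (1). ∎

### Proof of Theorem 1(b)

Let $\Phi:M\to N$ be a bounded coalgebra map. It sends points to points and $M_p$ into $N_{\Phi(p)}$.

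*Continuity on points.* Let $c$ be a smooth curve in a chart of $|M|$. Put $p=\Phi(c(t))$, and let $V$ be any chart domain containing $p$. By Lemma 6 with $k=0$, the subset
$$B=\{h^{-1}(\Phi(c(t+h))-p):0<|h|\le\delta\}$$
of the vector space $N$ is bounded. Choose $K\ni p$ as in (S), and apply Lemma 5 with $L=\{p\}$.

The resulting $\chi$ is bounded on $B$, so $\chi(\Phi(c(t+h)))=1+O(h)$. Therefore $\Phi(c(t+h))\in V$ for small $h$. Thus $\Phi:|M|\to|N|$ is continuous along smooth curves, and hence continuous.

*Smoothness.* Let $\psi$ be a chart over $V\subset|N|$, and let $U\subset|M|$ be the open preimage of $V$. Let $B$ be bounded in $M|_U$. By (S) and continuity, $\Phi(B)\subset N|_L$ for some compact $L\subset V$.

The set $\Phi(B)$ is bounded in $N$. Choose $K\supset L$ for it as in (S), and take $W,\chi$ from Lemma 5. The product $\chi\cdot(\pi\psi)$ extends by zero to a superfunction over $W$. It is bounded on $\Phi(B)$ and agrees there with $\pi\psi$.

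Hence $\pi\psi\Phi$ is bounded on $M|_U$. By (a) it is a superfunction, so $\Phi$ is smooth. The converse was noted above. ∎

### Proof of Theorem 1(c)

Let $B\subset P$ and $B'\subset P'$ be bounded, with $P,P'$ finite-dimensional. By Lemma 4 and (a), each $g\in\mathcal O(P\times P')$ takes $B$ to a bounded subset of $\mathcal O(P')$. Since $B'$ is equicontinuous, $g$ is bounded on $B\otimes B'$. Applying products of plots shows that tensor-bounded sets are bounded in $M\times N$.

Conversely, every plot of $M\times N$ has the form $(\varphi_1\otimes\varphi_2)\Delta_P$. It therefore suffices to prove that $\Delta_P(B)$ is tensor-bounded for bounded $B\subset P$.

Choose finitely many even $\chi_j$, compactly supported in charts, whose sum is $1$ near the compact support of $B$. The decomposition $\xi=\sum_j(\chi_j\otimes\mathrm{id})\Delta\xi$ reduces the problem to $P=D_{\mathbb R^m}\otimes\Lambda\mathbb R^n$. Expanding in a basis of the finite-dimensional second factor reduces it to $n=0$.

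There are now a compact $K$, an integer $k$ and a constant $C$ such that
$$|g(\xi)|\le C\max_{|\alpha|\le k}\sup_K|\partial^\alpha g|\qquad(\xi\in B,\ g\in C^\infty(\mathbb R^m)).\tag{2}$$
In particular, each $\xi\in B$ has order at most $k$ and support in $K$. By mollification, (2) also holds for $C^k$ functions defined near $K$.

Choose a bounded open cube $Q\supset K$. Let $Z$ be the span of the distributions $x\cdot\partial^\alpha$ with $x\in Q$ and $|\alpha|\le k+2$. Give $Z$ the norm dual to the seminorm $\max_{|\alpha|\le k+2}\sup_Q|\partial^\alpha g|$ on $C^\infty(\mathbb R^m)$. Its unit ball $B_Z$ is bounded in $P$. By Taylor's theorem, the Dirac map $Q\to Z$ is $C^k$. Its derivatives are $x\cdot\partial^\alpha$, of norm at most $1$.

Let $\beta$ be a bilinear form on $Z$ of norm at most $1$. Then $g(x)=\beta(x\otimes x)$ is $C^k$. The Leibniz rule gives
$$\partial^\alpha g(x)=\beta(\Delta(x\cdot\partial^\alpha)),\qquad|\partial^\alpha g|\le2^k\qquad(|\alpha|\le k).$$
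By (2), $|\beta(\Delta\xi)|\le2^kC$. By Hahn–Banach, the projective norm of $\Delta\xi\in Z\otimes Z$ is at most $2^kC$. Thus $\Delta(B)$ lies in $2^kC+1$ times the absolutely convex hull of $B_Z\otimes B_Z$. This proves (c).

The comultiplication, counit and parity involution of a smooth coalgebra are morphisms, hence bounded. So every smooth coalgebra belongs to **BC**, and Theorem 1 follows. ∎

### Why topologies do not suffice

Write $D(M)$ for the smooth coalgebra of a Fréchet manifold $M$.

**Proposition 7.** One cannot assign vector topologies, Hausdorff or not, to the coalgebras $D(M)$ so that the Dirac map $\mathbb R\to D(\mathbb R)$ is continuous and the continuous coalgebra maps are exactly the smooth ones.

*Proof.* Let $\mathbb P$ be the projective space of $\mathbb R^{\mathbb N}$. The charts $x_i\ne0$ make it a Fréchet manifold. It is Hausdorff, since two distinct points have distinct, well-defined projections to some $\mathbb{RP}^n$.

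Any two nonempty open subsets of $\mathbb P$ have intersecting closures, an observation going back to Gelfand and Fuks. Indeed, for all large $n$, a nonempty open set contains all $[a,y]$ for some fixed $0\ne a\in\mathbb R^n$ and arbitrary tails $y$. It therefore contains $[\epsilon a,1,0,\dots]$ for every $\epsilon\ne0$. Its closure contains $[e_{n+1}]$.

Suppose the topologies exist. The Dirac map $\mathbb P\to D(\mathbb P)$ is continuous along smooth curves, hence continuous. Let $Z$ be the closure of $0$ in $D(\mathbb P)$. Two vectors whose difference is outside $Z$ have neighbourhoods with disjoint closures. Hence $p-q\in Z$ for all $p,q\in\mathbb P$.

Take a discontinuous $\sigma:\mathbb R\to\mathbb P$. The coalgebra map $t\cdot\omega\mapsto\varepsilon(\omega)\sigma(t)$ differs from a constant morphism by a linear map into the indiscrete space $Z$. It is therefore continuous, but it is not smooth. ∎

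All continuous real functions on $\mathbb P$ are constant, so constructions inside $C^\infty(\mathbb P)^*$ see only a point. The example also shows that the injectivity statement [J, Theorem 4.3.2] needs an extra hypothesis. We do not use that statement.

## 4. Tubes without an inverse function theorem

### Rescaling

**Lemma 8.** If a superfunction $F$ on an open part of $D_{\mathbb R}\times T$ restricts to zero at $t=0$, then $F=tH$ for a unique superfunction $H$.

*Proof.* On the dense open set $t\ne0$, divide by $t$. Continuity of components gives uniqueness. Near $t=0$, work on an interval times a chart and put
$$H((t\cdot\partial^j)\otimes\eta)=\int_0^1s^jF\big(((st)\cdot\partial^{j+1})\otimes\eta\big)\,ds.$$
The components are continuous, and differentiation under the integral gives (1). The fundamental theorem of calculus gives $F=tH$ on the elements $t\otimes\eta$. Differentiation gives it everywhere. ∎

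Let $g$ be a morphism from a neighbourhood of $M\times\{0\}$ in $M\times D_Y$ to $D_{Y'}$, with $g(x,0)=0$. We identify $g$ with $(x,v)\mapsto(x,g(x,v))$ and compose accordingly.

Lemma 8 defines $\hat g$ by
$$t\,\hat g(t,x,v)=g(x,tv),$$
wherever the right side is defined. Cancelling $t$ gives $\hat g(t,x,0)=0$ and
$$\widehat{hg}(t,x,v)=\hat h(t,x,\hat g(t,x,v)),\qquad \hat g(t,x,sv)=s\,\hat g(st,x,v).$$

For even $\rho\in\mathcal O(M)$, put $g^{[\rho]}(x,v)=\hat g(\rho(x),x,v)$. This is defined near the zero section, and its germ at $(p,0)$ depends only on the germs of $g$ and $\rho$. The second identity gives $\widehat{g^{[\rho]}}(s,x,v)=\hat g(s\rho(x),x,v)$. Consequently
$$(hg)^{[\rho]}=h^{[\rho]}g^{[\rho]},\qquad \mathrm{id}^{[\rho]}=\mathrm{id},\qquad g^{[1]}=g,\qquad (g^{[\rho]})^{[0]}=g^{[0]}.\tag{3}$$
In particular, **rescaling preserves invertibility of germs**. Moreover, $g^{[0]}$ is defined on all of $M\times D_Y$ and satisfies
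$$g^{[0]}(x,sv)=s\,g^{[0]}(x,v).\tag{4}$$

### The pulled-back tangent bundle

Let $f:M\to N$ be a morphism. Choose charts $\psi_i:N|_{V_i}\to D_{Y_i}$ covering its image, and put $M_i=M|_{f^{-1}(V_i)}$. The morphisms
$$c_i(x,y)=\big(x,\ \psi_i(y)-\psi_i(f(x))\big)$$
are open embeddings of $M_i\times N|_{V_i}$ into $M_i\times D_{Y_i}$. They take the graph of $f$ to the zero section.

By the composition identity, the maps $L_{ij}=(c_ic_j^{-1})^{[0]}$ form a cocycle. Gluing gives the bundle $E=f^*TN$, with trivializations $\lambda_i$ satisfying $\lambda_i\lambda_j^{-1}=L_{ij}$. It is Hausdorff because its base and fibres are. By (4), it has a zero section and scalar multiplication. For ordinary manifolds it is the usual pullback bundle.

A *tube* for $f$ is an isomorphism over $M$ from a neighbourhood of the zero section in $E$ onto an open part of $M\times N$, taking the zero section to $(\mathrm{id},f)$.

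A *cutoff family* for an open cover is a family of even superfunctions $\chi_i$ such that:

- the supports are locally finite, and each lies in a member of the cover;
- near each point, some $\chi_i$ equals $1$.

Call $M$ *fine* if every open cover has a cutoff family. Finite-dimensional supermanifolds and smoothly paracompact manifolds are fine, by shrinking covers and using partitions of unity.

**Theorem 9.** If $M$ is fine, every morphism $f:M\to N$ has a tube. For arbitrary $M$, every compact $K\subset|M|$ has an open neighbourhood over which $f$ has a tube.

*Proof.* First assume that $M$ is fine.

*Step 1: normal germs.* Consider germs at $0_p\in|E|$ of local isomorphisms $\tau:E\to M\times N$ over $M$ that take the zero section to the graph. Call such a germ *normal* if
$$(c_i\tau\lambda_i^{-1})^{[0]}=\mathrm{id}.$$
By (3), this condition is independent of the index $i$ with $p\in|M_i|$. Normal germs form a sheaf $\mathcal N$ on $|M|$. Its stalks are nonempty, since $c_i^{-1}\lambda_i$ is normal.

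*Step 2: a global section.* Choose a cutoff family with $\operatorname{supp}\chi_i\subset|M_i|$, repeating charts if necessary. Over $M_i$, define
$$R_i\tau=c_i^{-1}\,(c_i\tau\lambda_i^{-1})^{[1-\chi_i]}\,\lambda_i.$$
By (3), this is again a normal germ, and $R_i\tau=\tau$ outside $\operatorname{supp}\chi_i$. Thus $R_i$ extends by the identity to an endomorphism of the whole sheaf $\mathcal N$. On an open set where $\chi_i=1$, it is the constant map with value $c_i^{-1}\lambda_i$.

Order the indices linearly and compose all the $R_i$ in that order. Locally this is a finite composite with at least one constant factor. It is therefore constant on each stalk, and its values form a global section of $\mathcal N$.

*Step 3: a representative.* Over the members $G_a$ of an open cover, represent this section by open embeddings $\tau_a$ over $M$. The supports of a second cutoff family give, after reindexing, a locally finite closed cover by sets $F_a\subset G_a$.

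Let $O$ consist of the points $e\in|E|$ whose base point $p$ has this property: whenever $p\in F_a\cap F_b$, both $\tau_a$ and $\tau_b$ are defined near $e$ and agree near $e$.

The set $O$ contains the zero section. Points sufficiently near $p$ belong only to sets $F_a$ that contain $p$. Hence $O$ is open, and the $\tau_a$ define a local isomorphism $\tau$ on $E|_O$. On each fibre, $\tau$ agrees with a single $\tau_a$. Thus $\tau$ is injective on points, and so it is a tube.

*The compact case.* The proof used cutoff families for only two covers. Given any cover, apply Lemma 5 at each point of $K$, using a chart inside a member of the cover. Select finitely many of the resulting functions so that the open sets where they equal $1$ cover $K$. Intersect the union of these open sets with the domains of the selected functions. On this neighbourhood of $K$ they form a cutoff family. Shrinking twice in this way proves the second assertion. ∎

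## 5. Proof of Theorem 2

Let $A$ be finite-dimensional. For each $f:A\to N$, fix a tube $\tau_f$ and a countable trivializing cover $(A_i)$ for $E=f^*TN$. Write $A_{ij}$ for the overlaps.

### Sections

By Lemma 4 and Yoneda's lemma, $L_{ij}$ induces a morphism
$$D_{\mathcal O(A_{ij},Y_j)}\longrightarrow D_{\mathcal O(A_{ij},Y_i)}.$$
Let $F$ be its composite with $\pi$. By (4), for real $t$,
$$t^kF_k(tu,a_1,\dots,a_k)=tF_k(u,a_1,\dots,a_k).$$
Divide by $t$ and let $t\to0$. We obtain $F_k=0$ for $k\ge2$, $F_1(u,a)=F_1(0,a)$, and $F_0(u)=F_1(0,u)$. Thus $F=\ell_{ij}\pi$ for a continuous even linear map $\ell_{ij}$.

Define the graded Fréchet space
$$\Gamma_f=\Gamma(f^*TN)=\Big\{(s_i)\in\prod_i\mathcal O(A_i,Y_i):s_i=\ell_{ij}s_j\text{ on }A_{ij}\Big\}.$$
By Lemma 4, $D_{\Gamma_f}$ represents the functor of morphisms $T\times A\to E$ over $A$. Let $e_f:D_{\Gamma_f}\times A\to E$ be the universal one.

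The component of $D_{\Gamma_f}$ at $0$ is $\operatorname{Sym}\Gamma_f$. Define
$$N^A=\bigoplus_f\operatorname{Sym}\Gamma_f,\qquad \mathrm{ev}:N^A\otimes A\to N,$$
where $\mathrm{ev}=\mathrm{pr}_N\tau_fe_f$ on the summand indexed by $f$. This coalgebra has the form required in (b). We prove that it has the other three properties.

### An algebraic universal property

Let $C$ be pointed. Call a coalgebra map $h:C\otimes A\to N$ a *$C$-family* if, for every $p\in|C|$:

1. the map $x\mapsto h(p\otimes x)$ from $|A|$ to $|N|$ is continuous;
2. for all $c\in C_p$, open $V\subset|N|$ and $g\in\mathcal O(N|_V,Y)$, the map $\eta\mapsto gh(c\otimes\eta)$ is a superfunction over the preimage of $V$.

Families are preserved by composition with morphisms. Every morphism $T\times A\to N$ is a $T$-family.

**Lemma 10.** In condition 2 it suffices to test $g=\pi\psi$, for $\psi$ in an atlas of $N$.

*Proof.* By locality, assume $C=C_p$ and that $N$ is open in $D_Z$. Then $c\mapsto\pi h(c\otimes-)$ is an even linear map $C\to\mathcal O(A,Z)$. Cofreeness lifts it to a coalgebra map $k:C\to T=D_{\mathcal O(A,Z)}$.

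Let $e:T\times A\to D_Z$ be the evaluation morphism from Lemma 4. Then $h=e(k\otimes\mathrm{id})$, because the two sides agree after applying $\pi$. For any $g$ as in condition 2, $ge$ is a superfunction on an open part of $T\times A$. Fixing its first argument at $k(c)$ leaves a superfunction. ∎

**Proposition 11.** The assignment $k\mapsto\mathrm{ev}(k\otimes\mathrm{id})$ is a bijection from coalgebra maps $C\to N^A$ to $C$-families.

*Proof.* Assume $C=C_p$. A family $h$ determines a morphism $f=h(p\otimes-)$. Fix this $f$.

The map $(\mathrm{pr}_A,h)$ is a family by Lemma 10. It takes points to the graph of $f$, so its image lies in the image of $\tau_f$. Composition with $\tau_f^{-1}$ therefore identifies the families with this $f$ with the families $\sigma:C\otimes A\to E$ over $A$ for which $\sigma(p\otimes-)$ is the zero section.

By cofreeness and Lemma 10, such a family over $A_i$ is the same as an even linear map $s_i:C\to\mathcal O(A_i,Y_i)$ with $s_i(p)=0$. Factor it through evaluation as in Lemma 10. By the definition of $\ell_{ij}$, the local families agree on overlaps exactly when $s_i=\ell_{ij}s_j$.

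The families $\sigma$ thus correspond to even linear maps $C\to\Gamma_f$ killing $p$. By cofreeness, these correspond to coalgebra maps $k:C\to\operatorname{Sym}\Gamma_f$, with $\sigma=e_f(k\otimes\mathrm{id})$. ∎

We call $k$ the *transpose* of $h$.

### Proof of (c)

Let $N$ be finite-dimensional. A measuring by $C$ is a unital superalgebra homomorphism
$$\mathcal O(N)\to\operatorname{Hom}(C,\mathcal O(A))\subset(C\otimes A)^*,$$
where the target has the convolution product.

Homomorphisms $R\to H^*$, for a coalgebra $H$, correspond to coalgebra maps from $H$ to the finite dual $R^\circ$ ([Sw, Ch. VI], with the sign rule). Kostant's theorem gives $\mathcal O(N)^\circ=N$ ([Ko], [J, Theorem 4.4.2]). So measurings are the coalgebra maps $h:C\otimes A\to N$ such that $gh(c\otimes-)\in\mathcal O(A)$ for all $c\in C$ and all global $g\in\mathcal O(N)$.

Global superfunctions determine the topology of $|N|$ and supply coordinates near each point. By Lemma 10, measurings by a pointed $C$ are therefore exactly the $C$-families. Proposition 11 proves (c). ∎

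Pointedness is necessary here. For $A=N=\mathbb R^{0|1}$, the map $\theta\mapsto i\theta$ is a measuring by the real dual coalgebra of $\mathbb C$. It factors through no pointed coalgebra.

### Proof of (a)

Call the transpose of a morphism $P\times A\to N$, with $P$ finite-dimensional, a *plot* of $N^A$. Declare subsets of images of bounded sets under plots to be bounded. As in §3, this is a convex bornology once we know that these sets cover $N^A$.

Take homogeneous $\gamma_1,\dots,\gamma_k\in\Gamma_f$. Let $Z$ be their span and $P=D_Z$. Restricting $e_f$ gives $\sigma:P\times A\to E$. Let $G\subset|P\times A|$ be the set of points at which $t\sigma$ lies in the domain of $\tau_f$ for every $t\in[0,1]$. It is an open neighbourhood of $\{0\}\times|A|$.

Choose an even $\beta\in\mathcal O(P\times A)$, supported in $G$, equal to $1$ near $\{0\}\times|A|$, and with values in $[0,1]$ at points. Then $\mathrm{pr}_N\tau_f(\beta\sigma)$ is defined on all of $P\times A$. Its transpose restricts at $0$ to the inclusion $\operatorname{Sym}Z\subset\operatorname{Sym}\Gamma_f$. So $\gamma_1\cdots\gamma_k$ lies in the image of a plot, and the bounded sets cover $N^A$.

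Plots are coalgebra maps from objects of **BC**, so $N^A\in\mathbf{BC}$. By construction and Theorem 1(c), $\mathrm{ev}$ is bounded.

If $k:T\to N^A$ is a bounded coalgebra map, then $\mathrm{ev}(k\otimes\mathrm{id})$ is bounded, and hence smooth by Theorem 1. Conversely, the transpose of a morphism $T\times A\to N$ takes plots to plots, so it is bounded. Proposition 11 now gives (a). ∎

### Proof of (d)

Let $A$ be compact, and put $\mathcal F(T)=\mathbf{SC}(T\times A,N)$. For open $\Omega\subset|A|\times|N|$ and $h\in\mathcal F(T)$, the set
$$T_\Omega(h)=\{t\in|T|:(x,h(t,x))\in\Omega\text{ for all }x\in|A|\}$$
is open by compactness. Let $\mathcal F_\Omega(T)$ consist of those $h$ with $T_\Omega(h)=|T|$. A morphism $T'\to T$ pulls $h$ back into $\mathcal F_\Omega(T')$ exactly when it maps $|T'|$ into $T_\Omega(h)$.

Let $O_f$ and $\Omega_f$ be the point sets of the domain and image of $\tau_f$. The tube shows that $\mathcal F_{\Omega_f}$ is represented by $H_f=D_{\Gamma_f}|_{U_f}$, where
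$$U_f=\{s\in(\Gamma_f)_0:e_f(s,x)\in O_f\text{ for all }x\in|A|\}.$$
This is an open neighbourhood of $0$, again by compactness.

The functor $\mathcal F_{\Omega_f\cap\Omega_g}$ is represented by an open part of $H_f$ and also by an open part of $H_g$. Yoneda's lemma gives smooth transition isomorphisms satisfying the cocycle condition. Glue the $H_f$ to obtain $H$, together with a morphism $H\times A\to N$.

For any $h\in\mathcal F(T)$, the sets $T_{\Omega_f}(h)$ cover $|T|$: a point $t$ lies in the one with $f=h(t,-)$. The classifying morphisms on these sets glue uniquely. Hence $H$ represents $\mathcal F$, and $|H|=\mathbf{SC}(A,N)$.

The space $|H|$ is Hausdorff. If two morphisms differ on a point of $|A|$, evaluation at that point separates them. Otherwise they have the same underlying graph and lie in one chart $H_f$.

Finally, the transpose $H\to N^A$ of the universal morphism is the identity of $\operatorname{Sym}\Gamma_f$ on the component at $f$. It is therefore a coalgebra isomorphism. It identifies the plots of $H$ with those of $N^A$, so it is an isomorphism in **BC**. ∎

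In particular, for compact $A$ and $A'$, composition is a smooth morphism $N^{A'}\otimes(A')^A\to N^A$, as sought in [J].

## 6. Proof of Theorem 3

A *local addition* is a smooth map $\Sigma$ from a neighbourhood of the zero section of $TN$ to $N$, such that $\Sigma(0_p)=p$ and $(\mathrm{pr},\Sigma)$ is a diffeomorphism onto an open subset of $N\times N$. Equivalently, it is a tube for $\mathrm{id}_N$.

Lemma 5 and Theorem 9 apply to ordinary manifolds with arbitrary Hausdorff locally convex model spaces. Neither proof uses metrizability. Completeness enters only through the integral in Lemma 8, which we replace as follows. In Bastiani's calculus, the difference quotient $(g(z+tw)-g(z))/t$ of a smooth map extends smoothly across $t=0$ [BGN, Proposition 7.4]. Taking $z=(x,0)$ and $w=(0,v)$ in a chart gives $\hat g$.

Theorem 9 with $f=\mathrm{id}_N$ now proves (a). For (b), take a tube over a neighbourhood $W$ of the compact set, and restrict it to the preimage of $W\times W$.

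For (c), recall that a manifold structure on $C^r(K,N)$ is *canonical* if it has the compact-open $C^r$ topology and satisfies this exponential law: for every $k$ and every $C^k$ manifold $L$, a map $g:L\to C^r(K,N)$ is $C^k$ exactly when its adjoint $L\times K\to N$ is $C^{k,r}$. Canonical structures are unique, and they exist when the target has a local addition [AGS, Definition 1.17 and Proposition 1.23].

By (b), the open sets $C^r(K,W)$, where $W\subset N$ is open and has a local addition, cover the Hausdorff space $C^r(K,N)$. Each has a canonical structure. On an overlap $C^r(K,W\cap W')$, both induced structures are canonical, so they agree. They therefore define a manifold structure on $C^r(K,N)$.

If either $g$ or its adjoint is continuous, the sets $g^{-1}(C^r(K,W))$ form an open cover of $L$. In the second case this uses compactness of $K$. The exponential law holds on each of these sets, and hence on $L$. ∎
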